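\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}

\newcommand{\Cbu}{C^{\bullet}}
\newcommand{\HH}{HH^{\bullet}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ger}{{\bf e_2}}
\newcommand{\Hoger}{Ho({\bf e_2})}
\newcommand{\bbK}{{\mathbb K}}
\newcommand{\bbF}{{\mathbb F}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cX}{{\cal X}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\mg}{{\mathfrak g}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\pa}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\io}{\iota}

\newtheorem{defi}{Definition}
\newtheorem{pred}{Proposition}
\newtheorem{teo}{Theorem}
\newtheorem{cor}{Corollary}

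\title{The homotopy Gerstenhaber algebra of Hochschild cochains
of a Noetherian algebra is formal if and only if the
Hochschild-Kostant-Rosenberg theorem holds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Dolgushev, Tamarkin and Tsygan proved that the Hochschild cochain
complex $\Cbu(A)$ of a smooth commutative algebra over a field $\bbK$
of characteristic zero is formal as a homotopy Gerstenhaber algebra.
We strengthen their theorem to a criterion which decides formality
for every Noetherian commutative $\bbK$-algebra: $\Cbu(A)$ is formal
if and only if its cohomology is generated by functions and
derivations. This happens exactly when $A$ is regular,
$\Ext^{>0}_A(\Om^1_A,A)=0$, and the residue fields of $A$ at maximal
ideals have finite transcendence degree. In particular, an algebra of
finite type has a formal Hochschild complex if and only if it is
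smooth. We also show that the Hochschild complex of a field of infinite
transcendence degree, or of a polynomial algebra in infinitely many
variables, is not formal even as a DG Lie algebra.
\end{abstract}

\section{Introduction}

Kontsevich's theorem \cite{K} says that the Hochschild cochains of a
polynomial algebra in finitely many variables form a formal DG Lie
algebra. D. Tamarkin \cite{T} derived it from the formality of a richer
structure, that of a homotopy Gerstenhaber algebra. V. Dolgushev,
D. Tamarkin and B. Tsygan \cite{DTT} then established this stronger
formality for the Hochschild complex $\Cbu(A)$ of any smooth algebra
$A$ over a field of characteristic zero.

Their theorem has been extended to Lie algebroids \cite{CVdB} and has a
version for homotopy braces \cite{W1}. For local complete
intersections, and more generally for DG algebras with perfect
cotangent complex, J.P. Pridham \cite{P} identified the Hochschild
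complex with the complex of derived polyvector fields; see also
\cite{HL}, \cite{LSX}. The latter complex has a non-zero differential.
So these results do not say whether $\Cbu(A)$ is quasi-isomorphic to
its cohomology when $A$ is singular.

The negative results known to us concern particular families. They
include some noncommutative enveloping algebras \cite{BEGM} and the
truncated Hochschild complex of a polynomial algebra \cite{DTT2}. For
infinitely many variables, B. Shoikhet \cite{Sh} excluded
$\mathfrak{gl}$-equivariant formality morphisms for a graded version of
the Hochschild complex. G. Dito \cite{D} and T. Willwacher \cite{W2}
excluded universal star products without oriented cycles.

In this article we determine all Noetherian commutative algebras whose
Hochschild complex is a formal homotopy Gerstenhaber algebra. They are
precisely those for which the Hochschild-Kostant-Rosenberg map
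\begin{equation}
\label{HKR}
\wedge^{\bullet}_A \Der(A) \to \HH(A)
\end{equation}
is onto, and we describe them in ring-theoretic terms. The construction
of a formality morphism for these algebras is that of \cite{DTT}. Our
contribution is the converse, for which no naturality or equivariance
is required of the formality morphism. It rests on two obstructions.
The first detects every singularity. It uses the homotopies for the
Leibniz rule, and it cannot be seen from the cup product alone. The
second detects residue fields of infinite transcendence degree.

The rest of this section fixes notation and collects the results we
quote. Sections 2 and 3 construct the two obstructions. In section 4
we combine them and obtain our main result, theorem \ref{main}.
Section 5 contains corollaries and examples, and the last section
lists some open questions.

\subsection{Notation}

The ground field $\bbK$ has characteristic zero, and $A$ is a
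commutative $\bbK$-algebra with unit. Derivations, the modules of forms
$\Om^p_A$, the cotangent complex $L_A$ and transcendence degrees are
taken over $\bbK$. A Noetherian ring is {\it regular} if all its local
rings are regular; it need not be of finite type. Suspension is denoted
by $\Sigma$ and canonical truncation by $\tau_{\le j}$. Signs follow
the Koszul rule and are displayed only where they matter.

We write $\Cbu(A,N)$ for the normalized Hochschild cochain complex with
coefficients in $N$, and $\Cbu(A)=\Cbu(A,A)$. No continuity condition
is imposed on cochains. The normalized chain complex
$$
B=\bigoplus_{n\ge 0}A\otimes (A/\bbK)^{\otimes n}
$$
is a DG commutative $A$-algebra under the shuffle product $\bullet$,
and $\Cbu(A)=\Hom_A(B,A)$. We denote by $[a_1|\dots|a_n]$ the standard
generators of $B$ over $A$ and by $B_+$ the ideal of chains of positive
degree.

\subsection{Preliminaries}

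\subsubsection{Homotopy Gerstenhaber algebras}

For a graded space $G$ let $\cL(G)=\bigoplus_{q\ge1}\cL_q(G)$ be the
cofree Lie coalgebra on $\Sigma^{-1}G$. It is spanned by words
$\lan z_1,\dots,z_q\ran$ modulo shuffle products. A homotopy
Gerstenhaber structure on $G$ is a codifferential $M$ of
$$
\bbF_{\Ger^{\vee}}(G)=\Sigma^2 S^{\ge1}(\Sigma^{-1}\cL(G))
$$
which is a coderivation of both the coproduct and the cobracket. Its
projection to $G$ is denoted by $m$. A homotopy morphism $F$ is a
morphism of these DG coalgebras, and $F_1$ is its linear part. By
homotopy transfer, quasi-isomorphisms can be inverted up to homotopy
\cite[10.4]{LV}. So $G$ is formal if and only if there is a homotopy
morphism $H^{\bullet}(G)\to G$ from the strict Gerstenhaber algebra
$H^{\bullet}(G)$ which induces the identity on cohomology.

We will use the rectification
$R(G)=\Om_{\Ger}(\bbF_{\Ger^{\vee}}(G),M)$ of
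\cite[theorem 1 and proposition 3]{DTT}. It is a DG Gerstenhaber
algebra, freely generated by $\bbF_{\Ger^{\vee}}(G)$ if one forgets the
differential. The functor $R$ turns homotopy morphisms into strict
ones. The embedding of $G$ into the generators is the linear part of a
homotopy quasi-isomorphism $G\to R(G)$. If $G$ is strict, this
embedding has a left inverse $R(G)\to G$ which is a strict
quasi-isomorphism.

Fix any quasi-isomorphism from the operad $\Hoger$ of homotopy
Gerstenhaber algebras to the operad of braces which induces the usual
operations on Hochschild cohomology \cite[section 2]{DTT}. Every
component of $m$ of arity at least two on $\Cbu(A)$ is then a linear
combination, independent of $A$, of composites of the cup product and
the braces $P\{Q_1,\dots,Q_r\}$. The underlying homotopy Lie algebra is
the DG Lie algebra given by the Gerstenhaber bracket
\cite[theorem 2]{DTT}. Nothing below depends on the choice made.

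We need the formality theorem in the following form.

\begin{teo}[\cite{DTT}, theorem 4 and the beginning of section 4]
\label{DTT}
If $\Der(A)$ is a flat $A$-module and (\ref{HKR}) is an isomorphism,
then the homotopy Gerstenhaber algebra $\Cbu(A)$ is formal.
\end{teo}

\subsubsection{The Hodge decomposition}
\label{hodge}

Let us recall from \cite{GS}, \cite[4.2, 4.5]{L}, \cite{Q} that the
image $B_{(1)}\subset B$ of the first Eulerian idempotent is a
subcomplex of free $A$-modules, and that the shuffle product gives an
isomorphism of complexes
$$
B=\bigoplus_{p\ge0}B_{(p)}\,,\qquad B_{(p)}=S^p_A(B_{(1)})\,.
$$
In particular $B_{(1)}\cong B_+/B_+^2$. The projection
\begin{equation}
\label{pr}
{\rm pr}: A\otimes\cL(A)\to B_{(1)}
\end{equation}
from the non-normalized Harrison complex is a homotopy equivalence, and
both complexes represent $L_A[1]$. Dually,
$$
\Cbu(A)=\bigoplus_{p\ge0}C_{(p)}\,,\qquad C_{(p)}=\Hom_A(B_{(p)},A)\,.
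$$
Here $C_{(0)}=A$, the complex $C_{(p)}$ starts in degree $p$, and
$H^p(C_{(p)})=\Hom_A(\Om^p_A,A)$.

\begin{defi}
We call $A$ {\rm pure} if $H^n(C_{(p)})=0$ for all $n\ne p$, so that
$HH^n(A)=\Hom_A(\Om^n_A,A)$ for all $n$.
\end{defi}

Let $A$ be Noetherian and let $\mm$ be a maximal ideal with residue
field $\ka$. Since $L_{\ka}$ lies in degree zero, we have
$H_1(L_A\otimes^L_A\ka)\cong H_2(L_{\ka/A})$. Andr\'e's regularity
criteria \cite{A} therefore take the following form.
\begin{itemize}
\item The space $H_2(B_{(1)}\otimes_A\ka)$ is finite-dimensional. It
vanishes if and only if $A_{\mm}$ is regular.
\item If $A$ is regular, then $\Om^1_A$ is flat and
$L_A\simeq\Om^1_A$. Hence
\begin{equation}
\label{ext}
H^{p+i}(C_{(p)})=\Ext^i_A(\Om^p_A,A)\,.
\end{equation}
\end{itemize}
A complete regular local algebra is pure. Indeed, $A=\Hom_A(E,E)$ for
the injective hull $E$ of $\ka$. Thus
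$\Ext^i_A(N,A)=\Hom_A(\Tor^A_i(N,E),E)$, which vanishes for flat $N$
and $i>0$.

\section{Brackets with functions in the Hochschild complex}

In this section $A$ is an arbitrary commutative algebra, $C=\Cbu(A)$
and $H=\HH(A)$. We will show that formality forces $A$ to be pure.

Let $G$ be either $C$ or $H$. The codifferential $M$ is an
$L_{\infty}$ structure on $\cL(G)$; denote its first two components by
$M_1$ and $M_2$. Compatibility with the cobracket says that $M_1$ is a
coderivation of $\cL(G)$, and that so is $M_2(z,-)$ for every word
$z\in G$ of length one. Since $G$ lies in non-negative degrees and its
differential vanishes on $G^0=A$, the subspace $\cL(A)\subset\cL(G)$ is
a DG Lie subcoalgebra with the usual bar differential.

Let $\cX(G)$ be the complex of coderivations $\cL(A)\to\cL(G)$ along
this inclusion. Thus
$$
\cX^n(G)=\bigoplus_{q\ge1}\Hom(\cL_q(A),G^{n-q})
$$
and
\begin{equation}
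\label{delta}
\begin{split}
(\delta\psi)\lan a_1,\dots,a_q\ran={}&
\sum_{0\le i<j\le q}\pm\, m\lan a_1,\dots,a_i,
\psi\lan a_{i+1},\dots,a_j\ran,a_{j+1},\dots,a_q\ran\\
&+\sum_{0<i<q}\pm\,\psi\lan a_1,\dots,a_ia_{i+1},\dots,a_q\ran\,.
\end{split}
\end{equation}
Since $M_2$ is compatible with $M_1$, the assignment
$z\mapsto M_2(z,-)$ is a map of complexes
$$
\io:G\to\cX(G)\,,\qquad (\io z)(w)=\pm\, m(z\,w)\,,\quad w\in\cL(A)\,.
$$

We call a subcomplex $N\subset G$ {\it stable} if it is preserved by
all the operations $z\mapsto m\lan a_1,\dots,z,\dots,a_q\ran$ with
$a_i\in A$. The cochains with values in such an $N$ form a subcomplex
$\cX(N)\subset\cX(G)$. For example, $\tau_{\le j}G$ is stable, because
these operations are maps of complexes for $q=1$ and lower the degree
for $q>1$.

For stable $N\subset N'$ the filtration by $q$ is finite in each degree
and gives a spectral sequence
\begin{equation}
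\label{ss}
E_1^{q,j}=\Hom(\cL_q(A),H^j(N'/N))\ \Longrightarrow\
H^{q+j}(\cX(N')/\cX(N))\,,\qquad q\ge1\,.
\end{equation}

\begin{pred}
\label{formal-X}
Suppose that $C$ is formal. Then
\begin{enumerate}
\item[(a)] the map $\cX(\tau_{\le j}C)\to\cX(C)$ is injective on
cohomology for every $j$;
\item[(b)] if the class $z\in H$ of a cocycle $P$ satisfies $[z,a]=0$
for all $a\in A$, then $\io P$ is exact in $\cX(C)$.
\end{enumerate}
\end{pred}
{\bf Proof.} Let $F:H\to C$ be a homotopy morphism inducing the
identity on cohomology. Let $f_1,f_2$ be the first components of the
corresponding $L_{\infty}$ morphism $\cL(H)\to\cL(C)$. The map $f_1$ is
a morphism of DG Lie coalgebras, and for degree reasons it is the
identity on $\cL(A)$. Composition with $f_1$ is therefore a map of
complexes $\cX(H)\to\cX(C)$.

This map sends $\psi$ to $F_1\circ\psi$ plus terms which raise $q$ and
lower the degree of the values. Hence it maps $\cX(\tau_{\le j}H)$ to
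$\cX(\tau_{\le j}C)$. By (\ref{ss}) both the map and these restrictions
are quasi-isomorphisms. Since $H$ is strict and has zero differential,
$\cX(\tau_{\le j}H)$ is a direct summand of $\cX(H)$. This proves (a).

For $z\in H$, compatibility of $F$ with the cobrackets shows that
$f_2(z,-)$ is a coderivation along $f_1$. It thus restricts to an
element of $\cX(C)$. The quadratic equation of an $L_{\infty}$ morphism
reads
$$
\delta f_2(z,-)=\pm\big(f_1\circ\io z-\io F_1z\big)\,.
$$
In the strict algebra $H$ the only component of $\io z$ is
$a\mapsto\pm[z,a]$. Under the assumption of (b) it vanishes, so
$\io F_1z$ is exact. Since $P$ is cohomologous to $F_1z$, part (b)
follows. $\Box$

\medskip
We now compute $\io$ on the associated graded space of the filtration
$$
W_j=\bigoplus_{p\le j}C_{(p)}=\{P\in C\ |\ P(B_+^{j+1})=0\}\,,
\qquad W_{-1}=0\,.
$$

\begin{pred}
\label{gr}
The subcomplexes $W_j$ are stable. For $p\ge1$ we have
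$\io(W_p)\subset\cX(W_{p-1})$, and the induced map
\begin{equation}
\label{gr-io}
C_{(p)}\to\cX(W_{p-1})/\cX(W_{p-2})
\end{equation}
is injective on cohomology.
\end{pred}
{\bf Proof.} Consider a composite of cup products and braces, evaluated
on one arbitrary cochain and several elements of $A$. Nothing can be
inserted into an element of $A$. So the composite either vanishes or
is obtained by successively applying operators of the two forms
\begin{equation}
\label{ops}
P\mapsto aP\,,\qquad
P\mapsto P\{a_1,\dots,a_r\}=P([a_1|\dots|a_r]\bullet-)\,.
\end{equation}
The first preserves $W_j$ and the second maps $W_j$ to $W_{j-1}$. Hence
$W_j$ is stable. Moreover, every operation of negative degree contains
a brace and so lowers the filtration. This applies to $\io$, and to
$m\lan a_1,\dots,P,\dots,a_q\ran$ for $q\ge2$. Finally,
$m\lan a,P\ran=\pm aP$. Formula (\ref{delta}) now identifies the target
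of (\ref{gr-io}) with the ordinary Harrison complex
$$
\Hom_A\big(A\otimes\cL(A),\,C_{(p-1)}\big)=
\Hom_A\big((A\otimes\cL(A))\otimes_AB_{(p-1)},\,A\big)\,.
$$

The operation $m(P\,\lan a_1,\dots,a_q\ran)$ has arity $q+1$ and degree
$-q$, so it involves no cup products. By (\ref{ops}) it has the form
$$
(\io P)(w)=P(e(w)\bullet-)\,,
$$
where the $A$-linear map $e:A\otimes\cL(A)\to B_+$ is given on words of
length $q$ by an element of $\bbK[S_q]$ independent of $A$. Let
$\bar e$ be the composition of $e$ with $B_+\to B_+/B_+^2=B_{(1)}$.
Then (\ref{gr-io}) is dual to
\begin{equation}
\label{dual}
(A\otimes\cL(A))\otimes_AB_{(p-1)}
\stackrel{\bar e\otimes1}{\longrightarrow}
B_{(1)}\otimes_AB_{(p-1)}
\stackrel{\bullet}{\longrightarrow}B_{(p)}\,.
\end{equation}
Taking $p=1$ we see that $\bar e$ is a map of complexes.

We claim that $\bar e={\rm pr}$ up to an overall sign. The argument is
essentially Barr's \cite{B}. On words of length one the claim holds
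because the binary bracket is the Gerstenhaber bracket; normalize the
sign to be $+$. Assume the claim for words of length less than $q$,
where $q\ge2$, and take $A=\bbK[x_1,\dots,x_q]$. Then
$$
(\bar e-{\rm pr})\lan x_1,\dots,x_q\ran=
\sum_{s\in S_q}c_s\,[x_{s(1)}|\dots|x_{s(q)}]
$$
is a cycle in $B_{(1)}$. The terms $[\dots|x_ix_j|\dots]$ of its
boundary show that $c_s$ changes sign when two neighbouring letters are
exchanged. So the cycle is a multiple of
$[x_1]\bullet\dots\bullet[x_q]\in B_{(q)}$, and it must vanish. Since
$e$ is independent of $A$, the claim follows.

Thus the first arrow in (\ref{dual}) is a homotopy equivalence. The
second is a split surjection of complexes, because
$B_{(p)}=S^p_A(B_{(1)})$ and the characteristic is zero. Hence the dual
of (\ref{dual}) is injective on cohomology. $\Box$

\begin{teo}
\label{pure}
Let $A$ be any commutative algebra. If the homotopy Gerstenhaber
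algebra $\Cbu(A)$ is formal, then $A$ is pure.
\end{teo}
{\bf Proof.} We prove that $H^n(C_{(p)})=0$ for $p\ne n$ by induction
on $n$. Only the range $1\le p<n$ has to be considered. Let
$P\in C^n_{(p)}$ be a cocycle.

For $a\in A$ the bracket $[P,a]=\pm P([a]\bullet-)$ is a cocycle in
$C^{n-1}_{(p-1)}$, so it is exact by the induction hypothesis. By
proposition \ref{formal-X}(b), the cocycle $\io P\in\cX^n(W_{p-1})$
becomes exact in $\cX(C)$.

Put $N=\tau_{\le p-1}C=\tau_{\le p-1}W_{p-1}$. The quotient
$W_{p-1}/N$ has no cohomology in degrees less than $p$. By the
induction hypothesis it has none in degrees $p,\dots,n-1$ either. Since
$q\ge1$ in (\ref{ss}), we get
$$
H^n(\cX(W_{p-1})/\cX(N))=0\,.
$$
So $\io P$ is cohomologous in $\cX(W_{p-1})$ to a cocycle
$\psi\in\cX(N)$. This cocycle is exact in $\cX(C)$, and hence in
$\cX(N)$ by proposition \ref{formal-X}(a). Therefore $\io P$ is exact
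already in $\cX(W_{p-1})$. Proposition \ref{gr} now shows that $P$ is
exact. $\Box$

\section{Infinitely many variables}

The second obstruction comes from the Lie algebra $\mg=\bbK[x,y]$ with
the bracket $\{h,g\}=h_xg_y-h_yg_x$ and from its cocycle
$$
\Pi^3(h,g)=h_{xxx}g_{yyy}-3h_{xxy}g_{xyy}
+3h_{xyy}g_{xxy}-h_{yyy}g_{xxx}\,.
$$
The non-triviality of this cocycle goes back to H.J. Groenewold
\cite{G} and J. Vey \cite{V}, and it also underlies the example in
\cite[section 6]{DTT2}. We will let $\mg$ act on infinitely many pairs
of variables at once. A formality morphism would quantize this action
up to inner derivations, and the following fact lets us find a pair of
variables on which the inner corrections disappear.

\begin{pred}[\cite{HP}; \cite{EKR}, proposition 4.2.9]
\label{fp}
The Lie algebra $\mg$ is finitely presented.
\end{pred}
{\bf Remark.} Finite presentability is unaffected by extension of the
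ground field, and $\mg$ is defined over $\mathbb Q$. So it does not
matter over which field of characteristic zero the proposition is
stated.

\medskip
We also need a version of Groenewold's computation for polynomials
which vanish at finitely many points.

\begin{pred}
\label{groen}
Let $\ka$ be a field of characteristic zero, $I\subset\ka[x,y]$ the
ideal of a finite set $Z\subset\ka^2$, and $z\in Z$. There is no
$\ka$-linear functional $\ell$ on $\ka[x,y]$ such that
$$
\ell(\{h,g\})=\big(\pa_x\Pi^3(h,g)\big)(z)
\qquad\text{for all } h,g\in I^3\,.
$$
\end{pred}
{\bf Proof.} Such an $\ell$ vanishes on $\{I^4,I^4\}$. Let us show that
the span of these brackets contains $I^7$.

Let $f\in I^7$ and write $f\,dx\wedge dy=d\alpha$. For $w\in Z$ the
radial primitive $\alpha_w$ centred at $w$ lies in $\mm_w^8\Om^1$, and
$\alpha-\alpha_w=du_w$ for a polynomial $u_w$. Choose $u$ congruent to
$u_w$ modulo $\mm_w^9$ for all $w$. Then $\alpha-du\in I^8\Om^1$. By
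the identity $hg\,dv=h\,d(gv)-hv\,dg$ we can write
$\alpha-du=\sum h_i\,dg_i$ with $h_i,g_i\in I^4$. Hence
$f=\sum\{h_i,g_i\}$, and $\ell(I^7)=0$.

Translate $z$ to the origin. Choose $\chi$ congruent to $1$ modulo
$\mm_z^7$ and to $0$ modulo $\mm_w^7$ for the other $w\in Z$. If $h,g$
are monomials of degree at least three, then $\chi h,\chi g\in I^3$ and
$\{\chi h,\chi g\}\equiv\chi\{h,g\}$ modulo $I^7$. Thus
$\ell(\chi\{h,g\})=(\pa_x\Pi^3(h,g))(0)$. But
$$
\begin{array}{ll}
\{x^4,y^3\}=12x^3y^2\,, & \Pi^3(x^4,y^3)=144x\,,\\[0.15cm]
\{x^3y,xy^2\}=5x^3y^2\,, & \Pi^3(x^3y,xy^2)=-36x\,.
\end{array}
$$
So $\ell(\chi x^3y^2)$ equals both $12$ and $-36/5$, a contradiction.
$\Box$

\begin{teo}
\label{infinite}
Let $A$ be either a polynomial algebra over $\bbK$ in infinitely many
variables, or $\ka[[t_1,\dots,t_d]]$, where $d\ge0$ and $\ka$ is a
field of infinite transcendence degree. Then $\Cbu(A)$ is not formal as
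a DG Lie algebra.
\end{teo}
{\bf Proof.} In the polynomial case let $\ka$ be the field of
fractions. In both cases $A$ is pure and there is a natural
homomorphism $A\to\ka$.

{\it Step 1: the Moyal product.} Choose distinct elements
$x_1,y_1,x_2,y_2,\dots$ among the variables, respectively in a
transcendence basis of $\ka$. The corresponding partial derivatives are
commuting derivations of $\ka$. Let $\ka_N$ be the subfield killed by
$\pa_{x_n}$ and $\pa_{y_n}$ for all $n>N$. These subfields are
preserved by the partial derivatives, and their union is $\ka$. So on
$\ka$ the operators
$$
\Pi^j={\rm mult}\circ
\Big(\sum_n\pa_{x_n}\otimes\pa_{y_n}-\pa_{y_n}\otimes\pa_{x_n}\Big)^j
$$
are well defined, as are the Moyal product
$\star=\sum_j(\hbar/2)^j\,\Pi^j/j!$ and, for $h\in\mg$, the operators
$$
\xi_h=\sum_n\Pi^1(h(x_n,y_n),-)\,,\qquad
E_h=\frac1{\hbar}\sum_n\,[h(x_n,y_n),-]_{\star}\,.
$$
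All of them restrict to polynomials and extend to power series
coefficient by coefficient. Thus they are defined on $A$.

The map $h\mapsto\xi_h$ is an action of $\mg$ by derivations which
preserve $\Pi^1$. Each $E_h$ is a derivation of $\star$, and
\begin{equation}
\label{E}
E_h\equiv\xi_h\mod\hbar^2\,,\qquad
[E_h,E_g]\equiv E_{\{h,g\}}+\frac{\hbar^2}{24}\,c(h,g)\mod\hbar^3\,,
\end{equation}
where $c(h,g)=\xi_{\Pi^3(h,g)}$ is a $2$-cocycle of $\mg$ with values
in $\Der(A)$. These identities can be checked on each $\ka_N$, where
they are the usual ones for $N$ pairs of variables.

{\it Step 2: parity.} Put $H=\HH(A)$ and suppose that there is an
$L_{\infty}$ morphism $F:H\to\Cbu(A)$ inducing the identity on
cohomology. As in \cite{P}, we use the involution
$$
(\si P)(a_1,\dots,a_n)=(-1)^{(n-1)(n-2)/2}P(a_n,\dots,a_1)
$$
of the DG Lie algebra $\Cbu(A)$. By purity it acts on $H^n$ as
$(-1)^{n-1}$.

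We may assume that $F$ commutes with $\si$. Indeed, equivariant
homotopy transfer gives a minimal $L_{\infty}$ structure $H'$ on $H$
and an equivariant quasi-isomorphism $H'\to\Cbu(A)$. Formality gives an
$L_{\infty}$ isomorphism $\Phi:H\to H'$ with $\Phi_1={\rm id}$. The
automorphism $u=\Phi^{-1}\si\Phi\si$ is locally unipotent and satisfies
$\si u\si=u^{-1}$. It follows that $\Phi\circ\exp(\frac12\log u)$
commutes with $\si$.

{\it Step 3: quantizing the action.} Let $\pi\in H^2$ be the class of
$\frac12\Pi^1$. Twisting $F$ by the Maurer-Cartan element $\hbar\pi$,
we get an associative product on $A[[\hbar]]$ and derivations of this
product,
$$
*={\rm mult}+\sum_{j\ge1}\frac{\hbar^j}{j!}F_j(\pi,\dots,\pi)\,,
\qquad
D_h=\sum_{j\ge0}\frac{\hbar^j}{j!}F_{j+1}(\xi_h,\pi,\dots,\pi)\,.
$$
The twisted morphism preserves brackets on cohomology, so
$[D_h,D_g]-D_{\{h,g\}}$ is an inner derivation of $*$.

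By parity, $F_1(\pi)$ is skew-symmetric, $F_2(\pi,\pi)$ is symmetric,
and $F_2(\xi_h,\pi)=0$. Since $2$-coboundaries are symmetric and
$1$-coboundaries vanish, $F_1(\pi)=\frac12\Pi^1$ and $D_h\equiv\xi_h$
modulo $\hbar^2$. The second order terms of $*$ and $\star$ differ by a
symmetric cocycle, which is exact because $\si=-1$ on $H^2$. After
conjugating by an operator $1+\hbar^2T$ we may assume that
$*\equiv\star$ modulo $\hbar^3$.

Now $D_h$ and $E_h$ are derivations of the same product modulo
$\hbar^3$. Hence $D_h\equiv E_h+\hbar^2\zeta_h$ for a linear map
$\zeta:\mg\to\Der(A)$. By (\ref{E}),
$$
[D_h,D_g]-D_{\{h,g\}}\equiv\hbar^2\omega(h,g)\mod\hbar^3\,,\qquad
\omega=\frac1{24}\,c+d_{CE}\,\zeta\,,
$$
where $d_{CE}$ is the Chevalley-Eilenberg differential. Modulo
$\hbar^3$ an inner derivation has the form
$\hbar\Pi^1(f_0,-)+\hbar^2\Pi^1(f_1,-)$. So for all $h,g\in\mg$
\begin{equation}
\label{ham}
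\omega(h,g)=\Pi^1(f,-)\quad\text{for some } f\in A\,.
\end{equation}

{\it Step 4: passing to one pair of variables.} Restriction and the map
$A\to\ka$ give morphisms of $\mg$-modules
$$
\rho_n:\Der(A)\to U_n=\Der(\bbK[x_n,y_n],\ka)\,.
$$
The image of $f$ in $\ka$ lies in some $\ka_N$. So (\ref{ham}) implies
that, for fixed $h$ and $g$, we have $\rho_n\omega(h,g)=0$ for all
large $n$.

Choose a finite presentation of $\mg$ with generators $h_1,\dots,h_r$.
Consider the abelian extension $\mg\oplus U_n$ defined by the cocycle
$\rho_n\omega$. The value of a relation on the elements $(h_i,0)$ is a
finite sum of terms $v\cdot\rho_n\omega(h,g)$, where $h$, $g$ and the
element $v$ of the enveloping algebra do not depend on $n$. For large
$n$ all these terms vanish, and the extension splits. Fix such an $n$.
Then $\rho_nc$ is a coboundary:
\begin{equation}
\label{cob}
\rho_nc(h,g)=h\cdot\la_g-g\cdot\la_h-\la_{\{h,g\}}
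\end{equation}
for a linear map $\la:\mg\to U_n$.

Choose $N\ge n$ so that $\la_{h_1},\dots,\la_{h_r}$ take values in
$\ka_N$. By (\ref{cob}), the set of $h$ for which $\la_h$ takes values
in $\ka_N$ is a Lie subalgebra. So it is all of $\mg$. Put
$z_i=(x_i,y_i)\in\ka^2$ and evaluate (\ref{cob}) on $y_n$. The left
hand side becomes $(\pa_x\Pi^3(h,g))(z_n)$, and
\begin{equation}
\label{term}
\begin{split}
(h\cdot\la_g)(y_n)={}&\sum_{i\le N}\Big(
h_x(z_i)\,\pa_{y_i}\la_g(y_n)-h_y(z_i)\,\pa_{x_i}\la_g(y_n)\Big)\\
&-h_{xx}(z_n)\,\la_g(x_n)-h_{xy}(z_n)\,\la_g(y_n)\,.
\end{split}
\end{equation}

We have obtained an identity between $\bbK$-bilinear maps
$\mg\times\mg\to\ka$. Extend it $\ka$-bilinearly to
$\ka\otimes\mg=\ka[x,y]$, and let $I$ be the ideal of
$\{z_1,\dots,z_N\}$. The extension of (\ref{term}) vanishes for
$h\in I^3$. Likewise the extension of $(g\cdot\la_h)(y_n)$ vanishes for
$g\in I^3$. Hence the $\ka$-linear extension $\ell$ of
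$h\mapsto-\la_h(y_n)$ contradicts proposition \ref{groen}. $\Box$

\section{The formality criterion}

To apply theorems \ref{pure} and \ref{infinite} to a general Noetherian
algebra we need two more facts. For algebras essentially of finite
type, the first follows from a theorem of L. Avramov and S. Iyengar
\cite{AI}. The proof below is in the spirit of theirs and allows
$\Om^1_A$ to be infinitely generated.

\begin{pred}
\label{regular}
A pure Noetherian algebra is regular.
\end{pred}
{\bf Proof.} Suppose that $A_{\mm}$ is not regular for some maximal
ideal $\mm$. Let $K$ be the Koszul complex on a finite set of
generators of $\mm$, with $K_i$ in cohomological degree $-i$. By
purity, the complex
\begin{equation}
\label{BK}
\Hom_A(B_{(p)},K)=C_{(p)}\otimes_AK
\end{equation}
has no cohomology in degrees greater than $p$.

For large $N$ the subcomplex of $K$ with terms $\mm^{N-i}K_i$ is
acyclic. Indeed, it is the component of degree $N$ of a Koszul complex
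over the Rees algebra of $\mm$, and the homology of that complex is
finitely generated over $A$. So $K$ is quasi-isomorphic to a complex
$K'$ of modules over the Artinian local ring $\bar A=A/\mm^N$. Let
$H^s(K')$ be its lowest non-zero cohomology module.

The complex $B_{(1)}\otimes_A\bar A$ is the direct sum of a
contractible complex and a minimal complex $Y$ of free $\bar A$-modules
in homological degrees $\ge1$. By subsection \ref{hodge}, the rank of
$Y_2$ is finite and positive. The image of $Y_2$ is contained in a free
direct summand of $Y_1$ of some finite rank $r$. Replacing $Y_1$ by
this summand, we get a direct summand $Y'$ of the complex $Y$.

For $p\ge r$ the complex $S^p(Y')$ is minimal, and its lowest term is
$\wedge^rY'_1\otimes S^{p-r}Y_2\ne0$, in degree $2p-r$. Its homology
$U$ in that degree is therefore non-zero. Over $\bar A$ every non-zero
module has the residue field both as a quotient and as a submodule.
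Hence
$$
H^{2p-r+s}\Hom_{\bar A}(S^p(Y'),K')=\Hom_{\bar A}(U,H^s(K'))\ne0\,.
$$
This group is a direct summand of the cohomology of (\ref{BK}), because
$S^p(Y')$ is a direct summand of $B_{(p)}\otimes_A\bar A$. For large
$p$ we have $2p-r+s>p$, a contradiction. $\Box$

\begin{pred}
\label{complete}
Let $A$ be Noetherian and let $\mm$ be a maximal ideal. If the homotopy
Gerstenhaber algebra $\Cbu(A)$ is formal, then so is
$\Cbu(\widehat A_{\mm})$.
\end{pred}
{\bf Proof.} We start with a variant of a construction of B. Keller
\cite{Ke}. Let $\phi:A\to A'$ be an injective or surjective
homomorphism such that
\begin{equation}
\label{phi}
\phi^*:\Cbu(A')\to\Cbu(A,A')\quad\text{is a quasi-isomorphism.}
\end{equation}
The pairs $(P,P')\in\Cbu(A)\oplus\Cbu(A')$ with $\phi_*P=\phi^*P'$ form
a subcomplex $\cal E$ closed under the cup product and the braces.
Since $\phi_*-\phi^*$ is onto, the projection ${\cal E}\to\Cbu(A)$ is a
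quasi-isomorphism. Inverting it and using the formality of $\Cbu(A)$,
we get a homotopy morphism
\begin{equation}
\label{HA'}
H=\HH(A)\to\Cbu(A')
\end{equation}
which induces $(\phi^*)^{-1}\phi_*$ on cohomology. We use it to prove
that $\Cbu(A')$ is formal in two cases.

{\it (a) $A'=\epsilon A$ for an idempotent $\epsilon$.} Condition
(\ref{phi}) holds because $A'$ is a localization of $A$. All brackets
with $\epsilon$ vanish, so $\epsilon H$ is a Gerstenhaber subalgebra of
$H$. The restriction of (\ref{HA'}) to $\epsilon H$ is a
quasi-isomorphism.

{\it (b) $A$ is a domain and $A'$ is its $t$-adic completion, where
$t\ne0$ is not a unit.} Here $\phi$ is injective and flat. Write
$\widehat Q=\varprojlim Q/t^nQ$. If $t$ acts injectively on a complex
$Q$ and on its cohomology, then
$H^{\bullet}(Q/t^nQ)=H^{\bullet}(Q)/t^nH^{\bullet}(Q)$. The transition
maps are onto, so
\begin{equation}
\label{lim}
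H^{\bullet}(\widehat Q)=\widehat{H^{\bullet}(Q)}\,.
\end{equation}

By flatness, $\Cbu(A,A/t^n)$ computes
$\RHom_{A'\otimes A'}(A'\otimes_AA',A/t^n)$. The element $t$ acts
bijectively on the kernel of $A'\otimes_AA'\to A'$ and nilpotently on
$A/t^n$. So $\Cbu(A',A/t^n)\to\Cbu(A,A/t^n)$ is a quasi-isomorphism,
and in the limit we get (\ref{phi}). By theorem \ref{pure}, $t$ acts
injectively on $H$. Applying (\ref{lim}) to $\Cbu(A)$, we find that
$\HH(A')=\widehat H$ and that (\ref{HA'}) induces the completion map.
The module $\widehat H$ is $t$-adically complete and has no
$t$-torsion.

Rectify (\ref{HA'}) to a strict morphism $R\to R'$, where $R=R(H)$ and
$R'=R(\Cbu(A'))$. As graded commutative algebras $R$ and $R'$ are free,
and the cocycle $t$ is one of the generators of each. So $t$ acts
injectively on both, and the morphism sends $t$ to $t$. By the Leibniz
rule $[t^{n+1}R,R]\subset t^nR$, and similarly for $R'$ and $H$. Hence
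the completions are DG Gerstenhaber algebras, and we have morphisms
$$
\widehat H\longleftarrow\widehat R\longrightarrow
\widehat{R'}\longleftarrow R'\,.
$$
All three are quasi-isomorphisms by (\ref{lim}). Thus $\Cbu(A')$ is
formal.

Now let $\mm=(t_1,\dots,t_r)$. By theorem \ref{pure} and proposition
\ref{regular}, a Noetherian algebra with formal Hochschild complex is
regular, hence a finite product of domains. Using (a) and (b), pass to
the factor of $A$ which corresponds to $\mm$ and complete it along
$t_1$; there is nothing to do if $t_1$ vanishes in that factor. Repeat
this for $t_2,\dots,t_r$. After $i$ steps we have a non-zero direct
factor of the $(t_1,\dots,t_i)$-adic completion of $A$ whose Hochschild
complex is formal. For $i=r$ this completion is the local ring
$\widehat A_{\mm}$, so the factor is the whole ring. $\Box$

\medskip
We can now state and prove the main result.

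\begin{teo}
\label{main}
For a Noetherian commutative algebra $A$ over a field $\bbK$ of
characteristic zero the following conditions are equivalent:
\begin{enumerate}
\item[(i)] the homotopy Gerstenhaber algebra $\Cbu(A)$ is formal;
\item[(ii)] the algebra $\HH(A)$ is generated by $A$ and $\Der(A)$;
\item[(iii)] $\Der(A)$ is a finitely generated projective module and
(\ref{HKR}) is an isomorphism;
\item[(iv)] $A$ is regular, $\Ext^i_A(\Om^1_A,A)=0$ for all $i>0$, and
$A/\mm$ has finite transcendence degree for every maximal ideal $\mm$.
\end{enumerate}
\end{teo}
{\bf Proof.} Condition (iii) implies (ii), and it implies (i) by
theorem \ref{DTT}.

(i) $\Rightarrow$ (iv). The algebra $A$ is pure by theorem \ref{pure}
and regular by proposition \ref{regular}. The Ext groups vanish by
(\ref{ext}). Let $\mm$ be a maximal ideal and $\ka=A/\mm$. By Cohen's
theorem, $\widehat A_{\mm}\cong\ka[[t_1,\dots,t_d]]$ as a
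$\bbK$-algebra. By proposition \ref{complete} its Hochschild complex is
formal, in particular as a DG Lie algebra. Theorem \ref{infinite} shows
that $\ka$ has finite transcendence degree.

For the remaining implications we make two observations about a regular
algebra $A$. Let $\ka=A/\mm$ and $V=\Om^1_A\otimes_A\ka$. First, the
exact sequence $\mm/\mm^2\to V\to\Om^1_{\ka}\to0$ shows that $V$ is
finite-dimensional if and only if $\ka$ has finite transcendence
degree. Second, $\ka$ has a finite resolution by finitely generated
projective modules and $\Om^p_A$ is flat. Therefore
\begin{equation}
\label{fibre}
\RHom_A(\Om^p_A,A)\otimes^L_A\ka\simeq\RHom_A(\Om^p_A,\ka)
\simeq(\wedge^pV)^*\,.
\end{equation}

(ii) $\Rightarrow$ (iv). The cup product of $p$ derivations is
cohomologous to its skew-symmetrization, which lies in $C^p_{(p)}$. So
$A$ is pure. As before, it is regular and the Ext groups vanish. By
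(\ref{fibre}) and the surjectivity of (\ref{HKR}), the map
$\wedge^2(V^*)\to(\wedge^2V)^*$ is onto. This means that every
alternating form on $V$ has finite rank, so $V$ is finite-dimensional.

(iv) $\Rightarrow$ (iii). Both conditions can be checked on the factors
of a finite product, so we may assume that $A$ is a domain. Put
$T=\Der(A)\simeq\RHom_A(\Om^1_A,A)$.

Fix $\mm$ and choose $a_1,\dots,a_r\in A$ whose differentials span $V$.
If a derivation kills all the $a_i$, then the image $J$ of the
corresponding map $\Om^1_A\to A$ satisfies $J=\mm J$. Since $A$ is a
Noetherian domain, $J=0$. Hence $T$ embeds in $A^r$ and is finitely
generated. By (\ref{fibre}) we have $\Tor_1^A(T,\ka)=0$ and
$T\otimes_A\ka=V^*$ at every maximal ideal. So $T$ is projective.

The evaluation map $\Om^1_A\to T^*=\Hom_A(T,A)$ is bijective modulo
every maximal ideal. It is therefore onto, and
$\Om^1_A=T^*\oplus\Om'$ for a flat module $\Om'$. The dual of the
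evaluation map is an isomorphism, so $\RHom_A(\Om',A)=0$. It follows
that, for every flat module $N$,
$$
\RHom_A(N\otimes_A\Om',A)=\RHom_A(N,\RHom_A(\Om',A))=0\,.
$$
The complement of $\wedge^pT^*$ in $\Om^p_A$ is a direct summand of a
module $N\otimes_A\Om'$ of this kind. Thus
$\RHom_A(\Om^p_A,A)\simeq\wedge^p_AT$. By (\ref{ext}), the map
(\ref{HKR}) is an isomorphism. The theorem is proved. $\Box$

\section{Applications and examples}

A regular algebra essentially of finite type has a projective module of
differentials, and its residue fields have finite transcendence degree.
So theorem \ref{main} gives the following converse to the theorem of
\cite{DTT} in its original setting.

\begin{cor}
Let $A$ be essentially of finite type over $\bbK$. The homotopy
Gerstenhaber algebra $\Cbu(A)$ is formal if and only if $A$ is smooth.
$\Box$
\end{cor}

For complete regular local algebras the Ext groups in (iv) vanish by
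subsection \ref{hodge}.

\begin{cor}
Let $A$ be a complete Noetherian local algebra, for instance a field.
The homotopy Gerstenhaber algebra $\Cbu(A)$ is formal if and only if
$A$ is regular and its residue field has finite transcendence degree.
$\Box$
\end{cor}

The condition on Ext groups cannot be dropped in general.

\begin{cor}
Let $A$ be the $\mathbb C$-algebra of convergent power series in one
variable $x$. The homotopy Gerstenhaber algebra $\Cbu(A)$ is not
formal.
\end{cor}
{\bf Proof.} The ring $A$ is a discrete valuation ring, and the
derivation $d/dx$ gives a decomposition $\Om^1_A=A\,dx\oplus\Om'$. The
module $\Om'$ is flat and satisfies $\Om'=x\Om'$, so it is a vector
space over the field of fractions $Q$. It is non-zero because $x$ and
$e^x$ are algebraically independent. Since
$\Ext^1_A(Q,A)\cong\widehat A/A\ne0$, condition (iv) fails. $\Box$

\medskip
\noindent
{\bf Remark.} Theorem \ref{main} is false if in (i) one keeps only the
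cup product. Let $A=\bbK\oplus V$ with $V^2=0$ and
$2\le\dim V<\infty$. The differential kills the cochains with values in
$V$. It sends a cochain $\psi:V^{\otimes n}\to\bbK$ to
$$
v_1\,\psi(v_2,\dots,v_{n+1})+(-1)^{n+1}\psi(v_1,\dots,v_n)\,v_{n+1}\,.
$$
Taking $v_1$ and $v_{n+1}$ linearly independent, we see that this is
non-zero if $n\ge1$ and $\psi\ne0$. So all cocycles of positive degree
take values in $V$, and their products with each other and with
$V\subset C^0(A)$ vanish. Any linear choice of representatives is
therefore a quasi-isomorphism of DG algebras $\HH(A)\to\Cbu(A)$,
although $A$ is singular.

\section{Concluding remarks}

Theorem \ref{pure} holds for all commutative algebras, but propositions
\ref{regular} and \ref{complete} use the Noetherian hypothesis. We do
not know a criterion without it. Theorem \ref{infinite} shows that
purity is not such a criterion.

The obstruction of section 2 mixes the product and the bracket. It
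would be interesting to know which singular algebras have a Hochschild
complex that is formal as a DG Lie algebra only.

Finally, one can ask for a converse to the theorem of Pridham \cite{P}.
Suppose that $A$ is of finite type and that $\Cbu(A)$ is
quasi-isomorphic, as a homotopy Gerstenhaber algebra, to the derived
polyvector fields of $A$. Must $A$ be a local complete intersection?

\end{document}
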